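\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Truncated hypergeometric series]{Truncated hypergeometric series and their values modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime. Ghosh and Ward bounded the number of roots in $\F_p$ of certain truncated hypergeometric series, and suggested that the value distribution of a truncation depends on whether the series is algebraic. We prove that the truncations of every transcendental hypergeometric series with rational parameters take each value $o(p)$ times. We show that this fails for general holonomic series and give a condition under which it holds. For polynomial solutions of Gauss's equation we obtain $O(p^{2/3})$ roots, uniformly in the parameters, with exceptions governed by Schwarz's list.
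\end{abstract}

\maketitle

\section{Introduction}

In \cite{st}, Stepanov counted points on curves over finite fields by constructing polynomials with many zeros of high multiplicity. Mit'kin \cite{mi} and Heath-Brown \cite{hb} found that this method also applies to some polynomials over $\F_p$ of degree close to $p$, for which the degree says nothing about the number of roots. For instance, the truncated logarithm $\sum_{0<k<p}x^k/k$ takes each value $O(p^{2/3})$ times. This led to the first non-trivial estimate for Heilbronn's exponential sum. For further developments, see \cite{bbk}.

Ghosh and Ward treated truncations of several other special functions in \cite{gw1}, and in \cite{gw2} they proved the bound $O(p^{11/12})$ for certain hypergeometric series. They also observed that a truncation of an algebraic series may take a single value on a large part of $\F_p$, and suggested that algebraic and transcendental series differ fundamentally in this respect. Our aim is to prove that transcendence rules out this behavior for all hypergeometric series, to show that it does not do so in general, and to give a uniform quantitative result in order two.

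We begin with some notation. For $f=\sum c_kx^k\in\Q[[x]]$, put $f_n:=\sum_{k\le n}c_kx^k$ and
$$
N_f(p):=\max_{n,\,w}\ \#\{\xi\in\F_p : f_n(\xi)=w\}.
$$
Here $w$ runs over $\F_p$, and $n$ runs over the integers less than $p$ for which $f_n$ is $p$-integral and non-constant modulo $p$. A hypergeometric series with rational parameters is a series
\begin{equation}\label{hyp}
f=\sum_{k=0}^{\infty}\frac{(\alpha_1)_k\cdots(\alpha_\ell)_k}{(\beta_1)_k\cdots(\beta_{\ell'})_k}\,\frac{x^k}{k!},
\end{equation}
where $\ell,\ell'\ge0$, the $\alpha_i$ and $\beta_j$ are rational, and no $\beta_j$ is an integer $\le 0$. Our main result reads as follows.

\begin{thm}\label{main}
If the series \eqref{hyp} is not algebraic over $\Q(x)$, then $N_f(p)=o(p)$ as $p\to\infty$.
\end{thm}

There is no condition on the order or on the point of truncation. The series may be entire or divergent, and its differential equation may be reducible. Transcendence cannot be dropped, since $(1-x)^{-1/2}$ has the truncation $(1-x)^{(p-1)/2}$ modulo $p$.

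Theorem \ref{main} does not extend to all holonomic series, that is, to all solutions of linear differential equations over $\Q(x)$. The series
$$
f=\bigl((1-x)^{-1/2}-1\bigr)\,{}_2F_1(\tfrac12,\tfrac12;1;x)
$$
is holonomic and transcendental. Reducing each factor modulo $(p,x^p)$ gives
\begin{equation}\label{counter}
f_{p-1}\equiv\Bigl((1-x)^{\frac{p-1}{2}}-1\Bigr)\sum_{j=0}^{\frac{p-1}{2}}\binom{\frac{p-1}{2}}{j}^2x^j \pmod p,
\end{equation}
because the right side has degree $p-1$. Hence $N_f(p)\ge (p-1)/2$ for every odd $p$. The equation of this series has two independent solutions whose quotient is algebraic. The next result shows that a relation of this kind is always responsible.

\begin{thm}\label{hol}
Let $f\in\Q[[x]]$ be transcendental over $\Q(x)$. Suppose that $f$ satisfies a linear differential equation over $\Q(x)$ with a basis of solutions which is linearly independent over the algebraic functions. Then $N_f(p)=o(p)$.
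\end{thm}

Our proofs of these two theorems give no rate. For the roots of solutions of second order equations we obtain a power saving, and the equation may vary with $p$. Consider Gauss's equation
\begin{equation}\label{gauss}
x(1-x)y''+\bigl(c-(a+b+1)x\bigr)y'-ab\,y=0,
\end{equation}
with exponent differences $(\lambda,\mu,\nu):=(1-c,\,c-a-b,\,a-b)$. We call an element of $\Q^3$ a \emph{Schwarz triple} if the equation with these exponent differences has only algebraic solutions (see \cite{sch}). Its height is the largest absolute value of a numerator or denominator of its entries. For $a,b,c\in\F_p$, let $h(a,b,c)$ be the least height of a $p$-integral Schwarz triple which reduces to $(\lambda,\mu,\nu)$.

\begin{thm}\label{two}
There is an absolute constant $C$ with the following property. If $a,b,c\in\F_p$ and $f\in\F_p[x]$ is a non-zero solution of \eqref{gauss} of degree less than $p$, then the number of roots of $f$ in $\F_p$ is at most
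$$
\max\Bigl(Cp^{2/3},\ \frac{6p}{h(a,b,c)}\Bigr).
$$
\end{thm}

For fixed rational parameters outside Schwarz's list we have $h(a,b,c)\gg p$. Thus, for the roots of those truncations which solve \eqref{gauss} modulo $p$, the exponent $11/12$ of \cite{gw2} becomes $2/3$. It cannot be lowered below $1/2$, since for $p\equiv3\pmod 4$, $p>3$, the sum in \eqref{counter} has three times as many roots as $\Q(\sqrt{-p})$ has ideal classes \cite{bm}. The second term is sharp up to the constant. Indeed, if $p-1=hn$ and $2h^2<p$, then $x^n-1$ has $n$ roots and solves \eqref{gauss} with $(a,b,c)=(-n,0,1-n)$, and $h(a,b,c)=h$.

As an application, we consider classical orthogonal polynomials and Greene's function \cite{gr}
$$
{}_2F_1(A,B;\epsilon\mid\xi):=\frac{B(-1)}{p}\sum_{t\in\F_p}B(t)\overline{B}(1-t)\overline{A}(1-\xi t),\qquad \xi\in\F_p^{*},
$$
where $A$, $B$ are characters of $\F_p^*$, extended by zero, and $\epsilon$ is the trivial character.

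\begin{cor}\label{app}
Let $p$ be an odd prime. The following hold with absolute implied constants.
\begin{enumerate}
\item For $n<p$ and $\alpha\in\F_p$, the Legendre, Hermite and Laguerre polynomials $P_n$, $H_n$ and $L_n^{(\alpha)}$ have $O(p^{2/3})$ roots in $\F_p$.
\item Let $A$, $B$ be non-trivial and let $\mathfrak p$ be a prime of $\Q(\zeta_{p-1})$ above $p$. Then $p\cdot{}_2F_1(A,B;\epsilon\mid\xi)$ is a $\mathfrak p$-adic unit for all but $O(p^{2/3})$ values of $\xi$.
\end{enumerate}
\end{cor}

The auxiliary polynomials below are of the type used in \cite{mi}, \cite{hb} and \cite{gw2}, and their coefficients are counted with Hilbert functions as in the method of Siegel and Shidlovskii. The usual difficulty is to show that the auxiliary polynomial is not zero. We instead allow relations between $x$, $x^p$ and the derivatives of a solution. Since $x^p$ has derivative zero, these relations define a family of Galois-stable sets of solutions, and a large number of roots forces this family to move. We then show that it cannot move, using the reflection and the exponential torus which Beukers and Heckman \cite{bh} and Katz \cite{ka} used to compute hypergeometric Galois groups. In order two, the last step is Klein's argument \cite{kl}, carried out in characteristic $p$.

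Section 2 collects facts on differential equations and plane curves. Theorems \ref{main} and \ref{hol} are proved in Section 3, Theorem \ref{two} in Section 4, and Corollary \ref{app} in Section 5.

\section{Preliminaries}

Let $\Lambda$ be a linear differential operator over $\C(x)$, and let $\Delta$ be a disc containing none of its singularities. The solutions on $\Delta$ and their derivatives generate a field $E$ over $\C(x)$. We write $G$ for its differential Galois group and $G^0$ for the identity component of $G$. The following facts can be found in Chapters 1, 2, 3 and 5 of \cite{ps}.

\begin{prop}\label{galois}
With this notation:
\begin{enumerate}
\item $G$ is a linear algebraic group containing the monodromy group, and the elements of $E$ fixed by $G^0$ are algebraic over $\C(x)$.
\item The $G$-stable spaces of solutions are the solution spaces of the right factors of $\Lambda$.
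\item For each singular point, $G^0$ contains a torus whose weight spaces correspond to the distinct exponential factors of the formal solutions at that point.
\end{enumerate}
\end{prop}

Put $\theta:=x\,d/dx$. We need two standard properties of hypergeometric operators (see Section 2 of \cite{bh} and Chapter 3 of \cite{ka}). Neither requires irreducibility.

\begin{prop}\label{local}
Let $\Lambda=Q(\theta)-xP(\theta)$, where $P$ and $Q$ are monic complex polynomials.
\begin{enumerate}
\item If $\deg P=\deg Q$, then $\Lambda$ is Fuchsian with singularities in $\{0,1,\infty\}$, and its local monodromy $T$ at $1$ satisfies $\operatorname{rank}(T-1)\le1$.
\item If $e:=\deg Q-\deg P\neq0$, consider the point $\infty$ when $e>0$ and the point $0$ when $e<0$. The non-trivial exponential factors there are $\exp(e\zeta x^{1/e})$ with $\zeta^e=1$, and each has multiplicity one.
\end{enumerate}
\end{prop}

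We now turn to characteristic $p$ and put $k:=\overline{\F}_p$. We write $\ord$ for the order of a series in $k[[x-x_0]]$.

\begin{lem}\label{contact}
Let $M,M'\in k[X,Y]$ have degree at most $s$ and $s'$, respectively, in each variable, with $M$ irreducible and $\deg_YM\ge1$. If $\tau\in k[[x-x_0]]$ and both $M(x,\tau)$ and $M'(x,\tau)$ have order greater than $2ss'$, then $M$ divides $M'$.
\end{lem}

\begin{proof}
The resultant with respect to $Y$ lies in the ideal $(M,M')$ and has degree at most $2ss'$. Its order at $x_0$ is greater than this, so it is zero.
\end{proof}

\begin{lem}\label{lift}
Let $R\in k(x)$ be non-constant of degree less than $p$, and suppose that its branch points lie among distinct points $z_1,\dots,z_n\in\PP^1(k)$. Given distinct $\tilde z_1,\dots,\tilde z_n\in\PP^1(\C)$, there is an $\tilde R\in\C(x)$ which has the same ramification indices over $\tilde z_i$ as $R$ has over $z_i$ and is unramified elsewhere. If $R$ is a Galois cover, then $\tilde R$ can be taken to be Galois.
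\end{lem}

\begin{proof}
The group of the Galois closure of $R$ has order prime to $p$. By \cite[XIII, Corollaire 2.12]{sga}, it is generated by generators of inertia groups over the $z_i$ whose product is $1$. Riemann's existence theorem gives a complex cover with this monodromy. It has genus zero by the Riemann--Hurwitz formula.
\end{proof}

Finally, the Schwarzian derivative $\{t,x\}:=t'''/t'-\frac32(t''/t')^2$ is unchanged by M\"obius transformations of $t$. A quotient $t$ of two independent solutions of $a_2y''+a_1y'+a_0y=0$ satisfies
\begin{equation}\label{schw}
\{t,x\}=2I,\qquad I:=\frac{a_0}{a_2}-\frac12\Bigl(\frac{a_1}{a_2}\Bigr)'-\frac14\Bigl(\frac{a_1}{a_2}\Bigr)^2 .
\end{equation}
For Gauss's equation,
\begin{equation}\label{inv}
4I=\frac{1-\lambda^2}{x^2}+\frac{1-\mu^2}{(x-1)^2}+\frac{\lambda^2+\mu^2-\nu^2-1}{x(x-1)}.
\end{equation}

\section{Proof of Theorems \ref{main} and \ref{hol}}

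Fix $\varepsilon>0$. Suppose that for each $p$ in an infinite set of primes we are given a non-zero $g_p\in\F_p[x]$ of degree less than $p$ with at least $\varepsilon p$ roots in $\F_p$. Choose a non-principal ultrafilter on this set. In this section, ``almost all $p$'' refers to that ultrafilter.

The ultraproduct of the fields $\overline{\F}_p$ is algebraically closed, of characteristic zero, and has the cardinality of the continuum. We identify it with $\C$. The ultraproduct $\Omega$ of the fields $\overline{\F}_p(x)$ is then a differential field containing $\C(x)$. Let $g$ and $u$ be the elements of $\Omega$ given by $(g_p)$ and $(x^p)$. Then $u'=0$, and $x$ and $u$ are algebraically independent over $\C$. A polynomial identity over $\C$ between $x,u,g,g',\dots$ holds in $\Omega$ exactly when it holds for almost all $p$, once representatives of its coefficients have been chosen.

Assume that $\Lambda g=0$ for a non-zero operator $\Lambda$ over $\C(x)$. Let $L$ be a non-zero operator of least order $r$ with polynomial coefficients such that $Lg=0$. It is a right factor of $\Lambda$. Let $q$ be its leading coefficient, and take $\Delta$ and $G$ as in Section 2, with $q\ne0$ on $\Delta$. The space $V$ of solutions of $L$ on $\Delta$ is $G$-stable. For $c\in\Delta$, define the $G^0$-stable subspace
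$$
U_c:=\{y\in V:\ (\sigma y)(c)=0\ \text{ for all }\sigma\in G^0\}.
$$

\begin{prop}\label{key}
If $V_0\neq V$ is a $G$-stable subspace of $V$, then $U_c\not\subset V_0$ for all but finitely many $c\in\Delta$.
\end{prop}

\begin{proof}
Let $S:=\C[x,1/q,u,Y_0,\dots,Y_{r-1}]$, and let $\ev:S\to\Omega$ send $Y_i$ to $g^{(i)}$. Define a derivation $\D$ of $S$ over $\C$ by $\D x=1$, $\D u=0$ and $\D Y_i=Y_{i+1}$, where $Y_r$ denotes the linear form in $Y_0,\dots,Y_{r-1}$ given by $L$. Then $\ev(\D P)=\ev(P)'$, so the kernel $\mathfrak P$ of $\ev$ is a $\D$-stable prime ideal. Let $Z$ be its variety. We have $\dim Z=m+2$, where $m$ is the transcendence degree of $g,\dots,g^{(r-1)}$ over $\C(x,u)$.

\smallskip
\noindent\emph{Step 1.} We claim that the ring
$$
B:=\C(x)\otimes_{\C[x]}S/(\mathfrak P,\,u-x,\,Y_0)
$$
is non-zero and has dimension at least $m$. Suppose not. Then the span $B_s$ of the monomials of degree at most $s$ in the $Y_i$ has dimension $O(s^{m-1})$ over $\C(x)$.

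Choose $m$ of the $Y_i$ whose images under $\ev$ are algebraically independent over $\C(x,u)$. There are $\binom{s+m+1}{m+1}$ monomials of degree at most $s$ in $u$ and these variables. Put $T:=\lceil 2s/\varepsilon\rceil$, and fix $s$ so large that
\begin{equation}\label{count}
T\dim B_s<\binom{s+m+1}{m+1}.
\end{equation}
Consider linear combinations $P$ of these monomials whose coefficients are polynomials in $x$ of degree less than $D$. In a basis of $B_s$, the map $P\mapsto(\D^jP)_{0\le j<T}\in B_s^T$ is a matrix of differential operators over $\C(x)$ which does not depend on $D$. Its image therefore has dimension at most $(D+O(1))\,T\dim B_s$ over $\C$. By \eqref{count}, for large $D$ its kernel contains some $P\neq0$. Our choice of variables gives $\ev(P)\ne0$.

For almost all $p$, the element $\ev(P)$ is represented by a non-zero polynomial $F_p$ of degree at most $D+sp$. Since $\D^jP$ is zero in $B$, there is a non-zero polynomial $h_p$ of bounded degree such that $h_pF_p^{(j)}$ lies in the ideal $(x^p-x,\,g_p)$ for all $j<T$. When $p>T$, it follows that $F_p$ vanishes to order at least $T$ at all but $O(1)$ of the roots of $g_p$ in $\F_p$. Hence $(\varepsilon p-O(1))T\le D+sp$, which is false for large $p$. This proves the claim.

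\smallskip
\noindent\emph{Step 2.} Let $Z_c$ be the fiber of $Z$ over $x=u=c$. Since $u-x\notin\mathfrak P$, the set $Z\cap\{u=x\}$ has dimension at most $m+1$. So $\dim Z_c\le m$ for all but finitely many $c$. By Step 1, $Z_c\cap\{Y_0=0\}$ is non-empty of dimension at least $m$ for all but finitely many $c$. Outside these two finite sets, $Z_c$ has an irreducible component $W_c$ of dimension $m$ on which $Y_0=0$.

Identify $V$ with $\C^r$ by taking initial values at $c\in\Delta$. As $\mathfrak P$ is $\D$-stable, Taylor's formula shows that
\begin{equation}\label{fiber}
Z_c=\{y\in V:\ P(x,c,y,\dots,y^{(r-1)})=0\text{ on }\Delta\text{ for all }P\in\mathfrak P\}.
\end{equation}
These are differential equations over $\C(x)$, so $Z_c$ is $G$-stable. The connected group $G^0$ preserves each of its components. All elements of $W_c$ vanish at $c$, and thus $W_c\subset U_c$.

\smallskip
\noindent\emph{Step 3.} By Proposition \ref{galois} (2), $V_0$ is the solution space of a non-zero operator $\sum_{i<r}b_i(x)(d/dx)^i$ with $b_i\in\C[x]$. By the minimality of $r$, the form $\sum b_iY_i$ is not in $\mathfrak P$. It therefore cuts out a closed subset $Z'\subset Z$ of dimension at most $m+1$. If $W_c\subset V_0$, then by \eqref{fiber} the set $Z'$ contains all the points
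$$
\bigl(\xi,c,y(\xi),\dots,y^{(r-1)}(\xi)\bigr),\qquad \xi\in\Delta,\ y\in W_c .
$$
Their Zariski closure has dimension at least $m+1$, so $Z'$ has a component inside $\{u=c\}$. This can happen for only finitely many $c$.
\end{proof}

\begin{lem}\label{move}
Let $\phi$ be a non-zero linear form on $V$. There are $G^0$-stable subspaces $U^1,U^2,\dots$ of $V$, none contained in $\ker\phi$, such that no non-zero vector lies in infinitely many of them.
\end{lem}

\begin{proof}
Apply Proposition \ref{key} to $V_0:=\bigcap_{\sigma\in G}\ker(\phi\circ\sigma)$. Since $G/G^0$ is finite, there are a single $\sigma\in G$ and distinct points $c_1,c_2,\dots$ in a compact subset of $\Delta$ with $\phi(\sigma U_{c_j})\neq0$. The spaces $U^j:=\sigma U_{c_j}$ are $G^0$-stable because $G^0$ is normal. If $y$ lies in infinitely many of them, then the zeros of $\sigma^{-1}y$ accumulate in $\Delta$, and so $y=0$.
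\end{proof}

Both proofs start in the same way. If $N_f(p)\ge\varepsilon p$ for infinitely many $p$, we take $g_p:=f_{n}-w$ for a pair $(n,w)$ attaining the maximum. Then $n\ge\varepsilon p$. Let $\eta$ and $w$ denote the complex numbers defined by the sequences $(n\bmod p)$ and $(w)$. Since $n\to\infty$, comparing the coefficients of each fixed power of $x$ shows that any operator which annihilates $g$ also annihilates $f-w\in\C[[x]]$.

\begin{proof}[Proof of Theorem \ref{main}]
Put $P(\theta):=\prod(\theta+\alpha_i)$, $Q(\theta):=\theta\prod(\theta+\beta_j-1)$ and $H:=Q(\theta)-xP(\theta)$. Then $Hg_p$ is a linear combination of $x$ and $x^{n+1}$. So $g$ is annihilated by
$$
\Lambda:=(\theta-1)(\theta-\eta-1)H=(\theta-1)(\theta-\eta-1)Q(\theta)-x\,\theta(\theta-\eta)P(\theta),
$$
to which Proposition \ref{local} applies. Define $L$ and $V$ as above, with $\Delta$ inside the unit disc. We have $L(f-w)=0$.

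We replace $G$ by its image in $GL(V)$, which is the Galois group of $L$, and let $\mathcal B$ be the linear span of $G^0$ in $\operatorname{End}(V)$. Note that
\begin{equation}\label{rank}
\mathcal B\text{ contains no operator of rank one.}
\end{equation}
Indeed, if $y\mapsto\phi(y)\delta$ were such an operator, then $\delta$ would lie in every space $U^j$ of Lemma \ref{move}.

Suppose first that $\deg P\neq\deg Q$. As $f$ is not a polynomial, it is either a transcendental entire function or a divergent series. Accordingly $L$ is irregular at $\infty$ or at $0$. It thus has a non-trivial exponential factor there, of multiplicity one by Proposition \ref{local} (2). By Proposition \ref{galois} (3), a torus in $G^0$ has a one-dimensional weight space in $V$. The projection onto this space lies in $\mathcal B$, contradicting \eqref{rank}.

Suppose now that $\deg P=\deg Q$. The monodromy group $\Gamma\subset G$ is generated by the local monodromies $T_0$ at $0$ and $T$ at $1$, where $T_0$ fixes $f-w\in V$. Let $e:=[G:G^0]$. Then $T^e-1$ lies in $\mathcal B$ and has rank at most one, so $T^e=1$ by \eqref{rank}.

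We claim that $T$ commutes with $G^0$. We may assume $T\neq1$. Then $T=1+(\zeta-1)\pi$, where $\zeta\ne1$ is an $e$th root of unity and $\pi(y)=\phi(y)\delta$ is a projection of rank one. For $A\in\mathcal B$, the operator
$$
A':=A-\frac1e\sum_{j=0}^{e-1}T^jAT^{-j}=\pi A(1-\pi)+(1-\pi)A\pi
$$
also lies in $\mathcal B$. It has the form $A'y=\psi(y)\delta+\phi(y)v$ with $\psi(\delta)=\phi(v)=0$.

Assume that $v\neq0$. The plane $\Pi$ spanned by $\delta$ and $v$ is $A'$-stable, and since $A'\delta=v$ it contains at most two eigenlines of $A'$. Take the spaces $U^j$ of Lemma \ref{move} for $\phi$. If $y\in U^j$ and $\phi(y)\ne0$, then $A'y$ is a non-zero element of $U^j\cap\Pi$. This intersection is $A'$-stable, so it contains an eigenline. One eigenline then lies in infinitely many $U^j$, which is impossible. Hence $v=0$, and \eqref{rank} gives $A'=0$. This proves the claim.

It follows that $T$ has finite order and only finitely many conjugates in $\Gamma$. By Dicman's lemma \cite[14.5.7]{ro}, these conjugates generate a finite normal subgroup $\Gamma_1$. As $\Gamma=\Gamma_1\langle T_0\rangle$, the function $f-w$ has finitely many branches. It solves a Fuchsian equation, so it is algebraic. This contradicts our hypothesis.
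\end{proof}

\begin{proof}[Proof of Theorem \ref{hol}]
Write the given operator as $H=\sum_{j=0}^dx^jH_j(\theta)$ with $H_j\in\mathbb{Z}[\theta]$. Then $Hg_p$ involves only the monomials $x^j$ and $x^{n+j}$ with $0\le j\le d$. So $g$ is annihilated by
$$
\Lambda:=\prod_{\beta\in\mathcal E}(\theta-\beta)\cdot H,\qquad \mathcal E:=\{0,\dots,d\}\cup\{\eta,\dots,\eta+d\},
$$
where each element of $\mathcal E$ is used once. Define $L$, $V$, $E$ and $G$ as above, and let $y_1,\dots,y_\rho$ be a basis of $\ker H$ on $\Delta$.

The space of vectors $(\gamma_i)\in E^\rho$ with $\sum\gamma_i\,\sigma y_i=0$ for all $\sigma\in G^0$ is $G^0$-stable. Its reduced echelon basis is therefore fixed by $G^0$ and has algebraic entries. By hypothesis, this space is zero. So there are $\sigma_1,\dots,\sigma_\rho\in G^0$ with $\det(\sigma_jy_i)\neq0$. If $c$ is not a zero of this determinant, then $U_c\cap\ker H=0$.

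For such $c$, the operator $H$ embeds $U_c$ into the span of the $x^\beta$ with $\beta\in\mathcal E$, and it commutes with $G^0$. Hence $U_c$ is spanned by elements $y$ for which $y$ or $x^{-\eta}y$ is fixed by $G^0$, and thus algebraic. The span $V_0$ of all such elements of $V$ is $G$-stable. Proposition \ref{key} now gives $V_0=V$.

Continuing these solutions to $0$ and expanding them there, we obtain a basis of formal solutions of $L$. Therefore $f-w=\gamma_0+x^\eta\gamma_1$ with algebraic Puiseux series $\gamma_0$ and $\gamma_1$. Either $\eta$ is rational or $\gamma_1=0$. In both cases $f$ is algebraic, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{two}}

We first treat an arbitrary equation of order two.

\begin{prop}\label{klein}
For each $d\ge1$ there is a constant $C_d$ with the following property. Let $a_0,a_1,a_2\in\F_p[x]$ have degree at most $d$, with $a_2\neq0$. Suppose that a non-zero $f\in\F_p[x]$ of degree less than $p$ satisfies $a_2f''+a_1f'+a_0f=0$ and has $N>C_d\,p^{2/3}$ roots in $\F_p$. Then \eqref{schw} has an algebraic solution $t$ with $J(t)=R(x)$, where $J$ and $R$ are non-constant rational functions over $k$ of degree at most $6p/N$, and $J$ is a Galois cover.
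\end{prop}

\begin{proof}
Put $s:=\lfloor 6p/N\rfloor$. By enlarging $C_d$, we may assume that $p/s^3$ and $N/s^2$ exceed any given constant depending on $d$. Implied constants in this proof depend only on $d$. Let $\Xi$ be the set of roots $\xi\in\F_p$ of $f$ with $a_2(\xi)\ne0$, so that $\#\Xi\ge N-d$. These roots are simple, by the differential equation and the bound $\deg f<p$.

For $Q\in k[x,u,y,z]$, put $\ev(Q):=Q(x,x^p,f,f')$ and
$$
\D Q:=a_2Q_x+a_2zQ_y-(a_1z+a_0y)Q_z .
$$
Then $\ev(\D Q)=a_2\ev(Q)'$.

\smallskip
\noindent\emph{Step 1.} Let $T:=\lfloor s^2/2\rfloor+s$ and $D:=s+dT$. Consider the polynomials $Q$ which are homogeneous of degree $s$ in $(y,z)$ and satisfy $\deg_xQ<D$ and $\deg_uQ\le s$. They have $D(s+1)^2$ coefficients. The conditions
$$
(\D^jQ)(x,x,0,1)=0,\qquad 0\le j<T,
$$
amount to at most $2DT<D(s+1)^2$ linear equations, so they have a solution $Q\neq0$. As $T<p$, the polynomial $\ev(Q)$ vanishes to order at least $T$ on $\Xi$. Its degree is less than $D+2sp$. On the other hand, $NT\ge Ns(s+1)/2>3sp$, and so $(N-d)T>D+2sp$. Thus $\ev(Q)=0$.

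\smallskip
\noindent\emph{Step 2.} Replace $Q$ by an irreducible factor with $\ev(Q)=0$. It is homogeneous in $(y,z)$, of degree $m\le s$. The map $\ev$ is injective on the elements of $k[x,u]$ of degree less than $p$ in $x$, so $m\ge1$. The resultant of the binary forms $Q$ and $\D Q$ is such an element, since its degree in $x$ is $O(s^3)$. It is killed by $\ev$, because both forms vanish at $(f,f')$ when $u=x^p$. So the resultant is zero, and $Q$ divides $\D Q$. Comparing degrees in $u$, $y$ and $z$ gives
\begin{equation}\label{semi}
\D Q=\kappa Q,\qquad\kappa\in k[x].
\end{equation}
Moreover, $Q(x,x,0,1)$ vanishes on $\Xi$ and has degree $O(s^2)$. Hence
\begin{equation}\label{diag}
Q(x,x,0,1)=0 .
\end{equation}

\smallskip
\noindent\emph{Step 3.} Choose $x_0\in k$ with $a_2(x_0)\ne0$ and put $\varpi:=x-x_0$. The usual recursion gives polynomials $y_1=1+O(\varpi^2)$ and $y_2=\varpi+O(\varpi^2)$ which solve the differential equation modulo $\varpi^{p-2}$. Let $u,\alpha,\beta$ be indeterminate constants and put
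$$
F:=Q(x,\,u,\,\alpha y_1+\beta y_2,\,\alpha y_1'+\beta y_2').
$$
By \eqref{semi}, $a_2F'\equiv\kappa F\pmod{\varpi^{p-2}}$. Solving this congruence term by term, we find an $e\in1+\varpi k[\varpi]$ such that
$$
F\equiv e\cdot Q(x_0,u,\alpha,\beta)\pmod{\varpi^{p-1}}.
$$
Now substitute $u=x$, $\alpha=-y_2$ and $\beta=y_1$. The left side vanishes by \eqref{diag}. With $\tau:=y_2/y_1$, we obtain $Q(x_0,x,-\tau,1)\equiv0\pmod{\varpi^{p-1}}$.

Since $x-x_0$ does not divide $Q$, the polynomial $Q(x_0,X,-Y,1)$ is non-zero. It has degree at most $s$ in each variable, so one of its irreducible factors $M$ satisfies
$$
\ord M(x,\tau)\ge\rho:=\frac{p-1}{2s}.
$$
Here $\rho/s^2$ is as large as we wish. In particular $M$ involves both variables. By Lemma \ref{contact}, $\ord M_Y(x,\tau)\le2s^2$. Hensel's lemma then gives a $t\in k[[\varpi]]$ with $M(x,t)=0$ and $\ord(t-\tau)\ge\rho-2s^2$.

The series $\tau$ satisfies \eqref{schw} modulo $\varpi^{p-3}$. Therefore
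$$
a_2^2\,M_Y(x,t)^6\,\bigl(2t't'''-3t''^2-4It'^2\bigr)
$$
has order at least $\rho-2s^2-3$. By implicit differentiation, this expression is a polynomial in $x$ and $t$ of degree $O(s)$. It is zero by Lemma \ref{contact}. Thus $t$ satisfies \eqref{schw} exactly.

\smallskip
\noindent\emph{Step 4.} Let $n:=\deg_YM$. For a general $x_1\in k$, the function $I$ is regular at $x_1$, and the conjugates $t_1,\dots,t_n$ of $t$ lie in $k[[x-x_1]]$ and have distinct values and non-zero derivatives at $x_1$. Choose $\gamma_i\in PGL_2(k)$ with $\gamma_it_1\equiv t_i$ modulo $(x-x_1)^3$. Both series solve \eqref{schw}, which determines the coefficients of index less than $p$ from the first three. So they agree modulo $(x-x_1)^p$. Applying Lemma \ref{contact} to the numerator of $M(X,\gamma_iY)$, we get $M(x,\gamma_it_1)=0$, and hence $\gamma_it_1=t_i$.

It follows that $k(x,t)/k(x)$ is Galois of degree $n$, and that its group acts on $t$ by M\"obius transformations. Let $J(t)$ generate the fixed field of this group in $k(t)$. Then $\deg J=n\le s$, and $J(t)=R(x)$ for some $R\in k(x)$. Computing $[k(x,t):k(J(t))]$ in two ways gives $\deg R=\deg_XM\le s$.
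\end{proof}

For $\xi\in\PP^1(k)$, let $e_R(\xi)$ be the ramification index of $R$ at $\xi$, and let $e_J(\xi)$ be the common ramification index of $J$ over $R(\xi)$. Both lie between $1$ and $s$, and $2s<p$. Put $\lambda_\xi:=e_R(\xi)/e_J(\xi)\in\Q$, and let $\varpi$ be $x-\xi$, or $1/x$ if $\xi=\infty$. After a M\"obius transformation, $t$ has a Puiseux expansion starting with $\varpi^{\lambda_\xi}$. Consequently
\begin{equation}\label{pole}
4I\,(dx)^2=\Bigl(\frac{1-\lambda_\xi^2}{\varpi^2}+O\Bigl(\frac1\varpi\Bigr)\Bigr)(d\varpi)^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{two}]
Take $C:=C_2$, and suppose that $f$ has $N>Cp^{2/3}$ roots. We apply Proposition \ref{klein} and compare \eqref{pole} with \eqref{inv}. If $\xi\notin\{0,1,\infty\}$, then $e_R(\xi)\equiv\pm e_J(\xi)\pmod p$, and so $e_R(\xi)=e_J(\xi)$. At the remaining points,
$$
(\lambda_0,\lambda_1,\lambda_\infty)\equiv(\pm\lambda,\pm\mu,\pm\nu)\pmod p .
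$$
The triple on the left has height at most $6p/N$. It suffices to show that, with any choice of signs, it is a Schwarz triple.

Apply Lemma \ref{lift} to $J$ and $R$, using one set of points $z_i$ which contains $R(0)$, $R(1)$, $R(\infty)$ and the branch points of both maps. We obtain complex rational functions $\tilde J$ and $\tilde R$, with $\tilde J$ Galois. Normalize $\tilde R$ so that the points corresponding to $0$, $1$, $\infty$ are again $0$, $1$, $\infty$, and define an algebraic function $\tilde t$ by $\tilde J(\tilde t)=\tilde R(x)$.

The branches of $\tilde t$ differ by M\"obius transformations, so $\{\tilde t,x\}$ is rational. They are locally biholomorphic away from $0$, $1$, $\infty$, and have exponents $\lambda_0$, $\lambda_1$, $\lambda_\infty$ at these points. Hence $\{\tilde t,x\}=2\tilde I$, where $\tilde I$ is given by \eqref{inv} with these exponents. Thus $y''+\tilde Iy=0$ has the algebraic solutions $(\tilde t')^{-1/2}$ and $\tilde t\,(\tilde t')^{-1/2}$. Multiplying them by rational powers of $x$ and $1-x$ gives a basis of solutions of Gauss's equation with exponent differences $(\pm\lambda_0,\pm\lambda_1,\pm\lambda_\infty)$. Therefore $h(a,b,c)\le 6p/N$, as required.
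\end{proof}

\section{Proof of Corollary \ref{app}}

\begin{proof}
No entry of a Schwarz triple is zero, since equal exponents produce a logarithmic solution. Hence $h(a,b,1)\ge p$, and Theorem \ref{two} gives $O(p^{2/3})$ roots whenever $c=1$. This applies to $P_n(1-2x)={}_2F_1(-n,n+1;1;x)$.

The polynomials $H_n$ and $L_n^{(\alpha)}$ are non-zero modulo $p$ and satisfy
$$
y''-2xy'+2ny=0\qquad\text{and}\qquad xy''+(\alpha+1-x)y'+ny=0 ,
$$
respectively. In the first case $I=2n+1-x^2$, and in the second $I=-\frac14+O(1/x)$ at infinity. Neither is compatible with \eqref{pole} at $\xi=\infty$, which requires $I=O(x^{-2})$. So Proposition \ref{klein} bounds the number of roots by $C_1p^{2/3}$. This proves (1).

For (2), we use the familiar reduction of Greene's functions to truncated series (compare \cite{ko}). There are integers $0<m,n<p-1$ with $\overline A(t)\equiv t^m$ and $\overline B(t)\equiv t^n\pmod{\mathfrak p}$. Then
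$$
p\cdot{}_2F_1(A,B;\epsilon\mid\xi)\equiv\sum_{t\in\F_p^*}\Bigl(1-\frac1t\Bigr)^n(1-\xi t)^m\equiv-\sum_{j\ge0}\binom mj\binom nj\xi^j\pmod{\mathfrak p},
$$
because only the terms constant in $t$ contribute. The last sum is the polynomial ${}_2F_1(-m,-n;1;\xi)$. It has constant term $1$ and degree less than $p$, and it solves \eqref{gauss} with $c=1$. It therefore has $O(p^{2/3})$ roots in $\F_p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bh} F. Beukers and G. Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. \textbf{95} (1989), 325--354.

\bibitem{bbk} E. Bombieri, J. Bourgain and S. V. Konyagin, \emph{Roots of polynomials in subgroups of $\F_p^*$ and applications to congruences}, Int. Math. Res. Not. (2009), 802--834.

\bibitem{bm} J. Brillhart and P. Morton, \emph{Class numbers of quadratic fields, Hasse invariants of elliptic curves, and the supersingular polynomial}, J. Number Theory \textbf{106} (2004), 79--111.

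\bibitem{gw1} A. Ghosh and K. Ward, \emph{The number of roots of polynomials of large degree in a prime field}, Int. Math. Res. Not. (2015), 898--926.

\bibitem{gw2} A. Ghosh and K. Ward, \emph{Counting roots of truncated hypergeometric series over finite fields}, arXiv:1601.06765.

\bibitem{gr} J. Greene, \emph{Hypergeometric functions over finite fields}, Trans. Amer. Math. Soc. \textbf{301} (1987), 77--101.

\bibitem{sga} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem{hb} D. R. Heath-Brown, \emph{An estimate for Heilbronn's exponential sum}, Analytic number theory, Vol. 2, Progr. Math. \textbf{139}, Birkh\"auser, 1996, 451--463.

\bibitem{ka} N. M. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Stud. \textbf{124}, Princeton University Press, 1990.

\bibitem{kl} F. Klein, \emph{Vorlesungen \"uber das Ikosaeder}, Teubner, 1884.

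\bibitem{ko} M. Koike, \emph{Hypergeometric series over finite fields and Ap\'ery numbers}, Hiroshima Math. J. \textbf{22} (1992), 461--467.

\bibitem{mi} D. A. Mit'kin, \emph{Stepanov method of the estimation of the number of roots of some equations}, Math. Notes \textbf{51} (1992), 565--570.

\bibitem{ps} M. van der Put and M. F. Singer, \emph{Galois theory of linear differential equations}, Grundlehren Math. Wiss. \textbf{328}, Springer, 2003.

\bibitem{ro} D. J. S. Robinson, \emph{A course in the theory of groups}, 2nd ed., Springer, 1996.

\bibitem{sch} H. A. Schwarz, \emph{Ueber diejenigen F\"alle, in welchen die Gaussische hypergeometrische Reihe eine algebraische Function ihres vierten Elementes darstellt}, J. Reine Angew. Math. \textbf{75} (1873), 292--335.

\bibitem{st} S. A. Stepanov, \emph{On the number of points of a hyperelliptic curve over a finite prime field}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{33} (1969), 1171--1181.

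\end{thebibliography}

\end{document}
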